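\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

\title[Sharp bounds in the maximum rank problem]{Sharp bounds in the maximum rank problem for the real Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the degenerate Monge-Amp\`ere equation on the product of an $n$-torus and an interval, the lower bound of the spatial Hessian of the Dirichlet data is shown to persist, for all data with pinching ratio $K$, exactly when $(n-2)K\le n$. The largest factor by which it can be lost is of order $K^{(n-3)/2}$ when $n\ge4$, and lies between multiples of $\log K$ and $(\log K)^2$ when $n=3$.
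\end{abstract}

\maketitle

\section{Introduction}

Constant rank theorems show that the strict convexity of a solution of an elliptic equation often cannot be lost in the interior (see \cite{CF,BG} and the references there). They are qualitative, and say little when the ellipticity degenerates. Guan and Phong \cite{GP1} proposed a quantitative version, the maximum rank problem, for the equation
\begin{equation}\label{MA}
\det(D^2_{x,t}u+I_{n+1})=\e,\qquad D^2_{x,t}u+I_{n+1}\ge0,
\end{equation}
on $(\R/\mathbf Z)^n\times[0,1]$. Here $\e>0$ is a constant and $I_{n+1}={\rm diag}(I_n,0)$. This is the real form of the approximate geodesic equation for K\"ahler potentials. It has a unique smooth solution for any smooth Dirichlet data $u(\cdot,0)=u^0$, $u(\cdot,1)=u^1$ with
\begin{equation}\label{data}
\lambda I_n\le D^2_xu^i+I_n\le\Lambda I_n,\qquad i=0,1,\quad\lambda>0,
\end{equation}
by \cite{CNS,Gb}. The problem is to bound $D_x^2u+I_n$ from below, uniformly in $\e$.

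Theorem 1 of \cite{GP1} says that $D^2_xu+I_n\ge\lambda I_n$ if $n\le2$, and it is asked there whether the restriction on $n$ can be removed. For $\e=0$ it can, by the work of D. Guan \cite{Gd}. The dual equation which we use below was derived in \cite{GP2}, where uniform estimates of all orders were proved for $n=1$. For lower bounds and for degeneration in the complex case, we refer to \cite{H,XY}.

To measure the possible loss, let $M_n(K)\in[1,\infty]$ be the smallest constant such that
\begin{equation}\label{Mdef}
D^2_xu+I_n\ge\frac{\lambda}{M_n(K)}\,I_n
\end{equation}
for all $\e>0$ and all data satisfying \eqref{data} with $\Lambda/\lambda\le K$. Thus \cite{GP1} gives $M_1=M_2=1$. We first find the exact range in which this conclusion holds.

\begin{theorem}\label{T1}
Let $n\ge1$ and $K\ge1$. Then $M_n(K)=1$ if and only if $(n-2)K\le n$.
\end{theorem}

Beyond this range there is still a bound which is uniform in $\e$ and involves only $\lambda$ and $\Lambda$. For $n\geq 4$ we determine its order.

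\begin{theorem}\label{T2}
Let $n\ge4$. There are constants $c,C>0$, depending only on $n$, such that
\[
c\,K^{\frac{n-3}2}\le M_n(K)\le C\,K^{\frac{n-3}2}\qquad\text{for all }K\ge2 .
\]
\end{theorem}

The remaining dimension is critical.

\begin{theorem}\label{T3}
There are absolute constants $c,C>0$ such that
\[
c\log K\le M_3(K)\le C(\log K)^2\qquad\text{for all }K\ge2 .
\]
\end{theorem}

The examples can be built with any fixed $\lambda\in(0,1)$. Hence a positive lower bound depending on $\lambda$ alone exists if and only if $n\le2$. We have not determined the power of the logarithm in Theorem \ref{T3}. We expect the lower bound to be the true order. The Donaldson equation, also studied in \cite{GP1}, is not considered here.

The upper bounds come from two maximum principles of Pogorelov type. Both are modelled on the estimates of Savin \cite{S1} for the Monge-Amp\`ere obstacle problem, and the quantity in \S5 is a form of his curvature of level sets. Our use of sections near the boundary is in the spirit of his localization theorem \cite{S2}, whose constants depend on $\Lambda/\lambda$ in an unspecified way. The examples are close to solutions which are singular along a segment, as in \cite{Ca}. Their behavior is suggested by the equation $\det D^2v=v$, whose solutions grow like the power $\frac{n+1}{n-1}$ of the distance to their zero set \cite{JTX}. This power equals $2$ precisely when $n=3$.

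The theorems are assembled in \S8, from the estimates in Propositions \ref{P1}--\ref{P3} (\S\S3--5) and the examples in Propositions \ref{P4}--\ref{P6} (\S\S6--7).

\section{The general set-up}

From now on $n\ge3$. Positive constants $c,C$ depend only on $n$ unless otherwise stated, and $a\approx b$ means $cb\le a\le Cb$.

\subsection{Normalization}
Let $w=u+\frac12|x|^2$, and replace $w$ by $\alpha w(\beta x,t)$, where $\alpha=\lambda^n/\e$ and $\alpha\beta^2=1/\lambda$. Then $w$ is convex on $\R^n\times[0,1]$, and
\begin{equation}\label{W}
\det D^2w=1,\qquad I\le D_x^2w\le KI\ \text{ for }t=0,1 .
\end{equation}
We call a smooth convex solution of $\det D^2w=1$ \emph{periodic} if it differs from a multiple of $|x|^2$ by a function which is periodic under a cubic lattice. Every periodic solution is a rescaling of a solution of \eqref{MA}.

Let $v(y,t)=\sup_x(x\cdot y-w(x,t))$, and set $A=D_y^2v=(D^2_xw)^{-1}$ and $J=\det A$. We describe a point $X$ either by $(x,t)$ or by $(y,t)$, where $y=D_xw$ and $x=D_yv$. By \cite{GP2},
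\begin{equation}\label{V}
v_{tt}+\det D_y^2v=0 .
\end{equation}
The estimate \eqref{Mdef} now reads $A\le M_n(K)I$.

\subsection{The linearized operator}
Let $(g^{\alpha\beta})=(D^2w)^{-1}$ and $L=g^{\alpha\beta}\p_\alpha\p_\beta$, and use $g^{\alpha\beta}$ for inner products of covectors. Then $L$ annihilates $x_j,y_j,t$, and
\[
Lw=n+1,\qquad \la dy_j,df\ra=\p f/\p x_j,\qquad g^{tt}=1/J .
\]
In the coordinates $(y,t)$ we have $JL=\p_t^2+V^{ij}\p_i\p_j$, where $V$ is the cofactor matrix of $A$. Its rows are divergence free. In affine coordinates with $D^2w=I$ at a given point, the differentiated equations at that point are
\begin{equation}\label{diff}
\sum_\gamma w_{\alpha\gamma\gamma}=0,\qquad Lw_{\alpha\beta}=\sum_{\gamma,\delta}w_{\alpha\gamma\delta}w_{\beta\gamma\delta}.
\end{equation}
In particular pure second derivatives of $w$ are subsolutions, so $D_x^2w\le KI$ everywhere.

Set $\cB(X';X)=w(X')-w(X)-Dw(X)\cdot(X'-X)\ge0$. As a function of $X$, it has differential $D^2w(X)(X-X',\cdot)$. Hence
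\begin{equation}\label{breg}
L\cB=n+1,\qquad\la d\cB,d\ell\ra=\ell(X)-\ell(X')\quad\text{for affine }\ell(x,t).
\end{equation}

\subsection{Sections}
We use the following standard consequences of John's lemma, Alexandrov's maximum principle, Pogorelov's estimate and interior regularity \cite{F,Gu}. Let $w$ be a convex solution of $\det D^2w=1$ in a bounded convex domain $S$, with $w=0$ on $\p S$.
\begin{itemize}
\item[(S1)] If $w$ has minimum $-1$ at $0$ and $D^2w(0)=I$, then $B_c\subset S\subset B_C$.
\item[(S2)] For $d>0$, the set $\{w\le-d\}$ has distance at least $c'$ from $\p S$. On it $w$ is smooth, and $|D^kw|\le C'$ for $1\le k\le4$. Here $c',C'$ depend only on $n$, $d$ and ${\rm diam}\,S$.
\end{itemize}
These facts hold also for locally uniform limits of smooth solutions.

For an interior point $X=(y,t)$, let $X_0(X)$ and $X_1(X)$ be the points of $\{t=0\}$ and $\{t=1\}$ with the same $y$. They minimize $\cB(\cdot\,;X)$ on these hyperplanes, and the minima are
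\[
b_0=\int_0^ts\,J(y,s)\,ds,\qquad b_1=\int_t^1(1-s)J(y,s)\,ds .
\]
Put $h=\min(b_0,b_1)$ and $\tau=\min(t,1-t)$. Let $|\cdot|_X$ be the norm defined by $D^2w(X)$, and let $E(X)=\{X':|X'-X|_X^2\le c_0h(X)\}$.

\begin{lemma}\label{L1}
There are $c_0,t_0>0$, depending only on $n$, with the following properties.

{\rm(a)} We have $h\approx\tau^2J$. On $E(X)$, each of $\tau,J,h$ is comparable to its value at $X$. In affine coordinates in which $w/h(X)$ has Hessian $I$ at $X$, this function has Hessian between $\frac12I$ and $2I$ on $E(X)$, and third derivatives bounded by $C$.

{\rm(b)} If $t\le t_0$, then $h=b_0$. If $\tau\ge t_1>0$, then $b_0+b_1\le C(n,t_1)h$.

{\rm(c)} If $b_i\le Nh$ at $X$, then $|X_i(X)-X|_X\le CN\sqrt h$, and $\cB(X_i(X);\cdot)\le CNh$ on $E(X)$.
\end{lemma}

\begin{proof}
The section $S=\{\cB(\cdot\,;X)<h\}$ lies in the open slab and touches its boundary. In the coordinates of (a), we have $B_c\subset S\subset B_C$ by (S1), and $t$ has gradient of length $\sqrt{h/J}$. Hence $\sqrt{h/J}\approx\tau$, and the rest of (a) follows from (S2).

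If $t$ is small, then $S$ cannot reach $\{t=1\}$, so $h=b_0$. The vector field $\p_t$ at fixed $y$ has length $\sqrt J$ in the norm $|\cdot|_X$. Thus (a) gives $|\p_t\log J|\le C/\tau$. We may assume $t_1\le t_0$, so that $b_0(y,t_1)=h(y,t_1)\le CJ(y,t_1)$. For $\tau\ge t_1$ we obtain $b_0(y,t)\le C(n,t_1)J(y,t)$, and likewise for $b_1$. This proves (b).

In (c), convexity gives $X_i(X)-X\in N(\overline S-X)$. The last assertion follows by integrating $d\cB$ in $E(X)$.
\end{proof}

\section{Preservation of the lower bound}

\begin{proposition}\label{P1}
If $K\le n/(n-2)$, then $M_n(K)=1$.
\end{proposition}

\begin{proof}
Assume first that the eigenvalues $a_1\ge\dots\ge a_n$ of $A$ satisfy
\begin{equation}\label{pinch}
a_1\le\frac n{n-2}\,a_n\quad\text{everywhere.}
\end{equation}
We claim that $A\le I$. It suffices to show that $a_1+\eta t^2$ has no interior maximum for $\eta>0$. Suppose that there is one at $y=0$, and diagonalize $A$ there. Put
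\[
\beta_j=\frac{v_{1jj}}{a_j},\qquad \gamma_j=\frac{n-2}2\beta_j,\qquad e=e_1+\sum_{j>1}\gamma_jy_je_j .
\]
Then $A(e,e)/|e|^2+\eta t^2$ has a maximum at the same point. Therefore $v_{111}=0$, $v_{1111}\le0$, $v_{11tt}<0$, and for $j>1$,
\[
0\ge\frac{v_{11jj}}{a_j}+4\gamma_j\beta_j-2\gamma_j^2\Big(\frac{a_1}{a_j}-1\Big)\ge\frac{v_{11jj}}{a_j}+(n-2)\beta_j^2 .
\]
Thus $Lv_{11}<-(n-2)\sum_{j>1}\beta_j^2$. On the other hand, differentiating \eqref{V} twice gives
\[
Lv_{11}=\sum_{i,j}\frac{v_{1ij}^2}{a_ia_j}-\Big(\sum_{j>1}\beta_j\Big)^2\ge-(n-2)\sum_{j>1}\beta_j^2 .
\]
This contradiction proves the claim.

To remove \eqref{pinch}, solve \eqref{MA} with data $su^0,su^1$, for $0\le s\le1$. These satisfy \eqref{data} with $\lambda_s=1-s(1-\lambda)$ and $\Lambda_s=1+s(\Lambda-1)$. Since $\lambda\le1\le\Lambda$, we have $\Lambda_s/\lambda_s<n/(n-2)$ for $s<1$. The solution depends continuously on $s$ in $C^2$, and $D_x^2u+I_n\le\Lambda_sI_n$. The set of $s$ for which $D_x^2u+I_n\ge\lambda_sI_n$ is closed and contains $0$. By the claim it is open in $[0,1)$. So it contains $1$.
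\end{proof}

\section{The estimate away from the boundary}

Let $K\ge2$, and set $\Theta=K^{(n-3)/2}$ if $n\ge4$, and $\Theta=(\log K)^2$ if $n=3$.

\begin{proposition}\label{P2}
Let $w$ be a periodic solution satisfying \eqref{W}, and let $t_1>0$. Then $A\le C(n,t_1)\,\Theta I$ wherever $\tau\ge t_1$.
\end{proposition}

After a rotation, it suffices to estimate $A_{11}$ at a given point $X^*$. We write $\xi=x_1$.

\subsection{A superharmonic minor}
Define $\rho$ by $\rho^{1-n}=\det(w_{jk})_{2\le j,k\le n}$. Then $\rho\ge1/K$, and the formulas for the minors of an inverse matrix give
\begin{equation}\label{minor}
g^{11}g^{tt}-(g^{1t})^2=\rho^{1-n},\qquad J=A_{11}\rho^{n-1}.
\end{equation}

\begin{lemma}\label{L2}
We have $L\rho\le0$.
\end{lemma}

\begin{proof}
Arrange that $D^2w=I$ at a given point, by a linear map preserving the span of $e_2,\dots,e_n$. This multiplies $\rho$ by a constant. Let $j,k$ run over $2,\dots,n$, and let $a,b$ run over the two remaining indices. For $f=\log\det(w_{jk})$, the identities \eqref{diff} give
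\[
Lf=\sum w_{jka}^2+\sum w_{jab}^2,\qquad f_a=\sum_jw_{jja},\qquad f_j=-\sum_aw_{jaa}.
\]
Hence $Lf\ge\frac1{n-1}\sum f_a^2+\frac12\sum f_j^2\ge\frac1{n-1}|df|^2$, because $n\ge3$. This is the assertion.
\end{proof}

\subsection{A preliminary bound}
Make a change of variables $x\mapsto x-a-bt$ and subtract an affine function from $w$. We can arrange that $X_0(X^*)=(0,0)$ and $X_1(X^*)=(0,1)$, and that $w$ and $D_xw$ vanish at these two points. This does not affect $A,J,\rho$. Let $\cB_i=\cB(X_i(X^*);\cdot)$ and $\cB=\frac12(\cB_0+\cB_1)$. Then
\[
v=(1-t)\cB_0+t\cB_1\le2\cB,\qquad\la d\cB,d\xi\ra=\xi,\qquad\la d\cB,dt\ra=t-\tfrac12 .
\]
We claim that
\begin{equation}\label{prelim}
|x|\le2\sqrt{\cB}\ \text{ for }t=0,1,\qquad|x|\le4\sqrt{\cB}+\tfrac12\ \text{ everywhere.}
\end{equation}
The first bound follows from $D_x^2w\ge I$ on the boundary. For the second, let $v^0=(1-t)v(\cdot,0)+tv(\cdot,1)$. Then $v^0\ge0$ and $D_y^2v^0\le I$, so $\sqrt{2v^0}$ is $1$-Lipschitz in $y$. The function $v-v^0$ is periodic, and the comparison principle gives $v^0\le v\le v^0+\frac12t(1-t)$. Therefore, with $v=v(y,t)$ and $x=D_yv(y,t)$,
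\[
v+|x|^2\le v(y+x,t)\le\tfrac12\big(\sqrt{2v}+|x|\big)^2+\tfrac18 .
\]
This implies $|x|\le2\sqrt{2v}+\frac12$, and \eqref{prelim} follows.

\subsection{The main inequality}
We show that
\begin{equation}\label{main}
|\xi|\le2N\rho+18\sqrt{\cB},
\end{equation}
where $N=C$ if $n\ge4$, and $N=C(\log K)^2$ if $n=3$. Define a convex function $\Phi$ by $\Phi(0)=0$ and
\[
\Phi'(\xi)=\frac{1+\xi^{1/4}}2\ \text{ on }[0,1]\quad(n\ge4),\qquad
\Phi'(\xi)=1+\frac{\log\xi}{2\log K}\ \text{ on }[K^{-1},1]\quad(n=3),
\]
with $\Phi'$ continuous, and constant on each side of these intervals. Thus $\frac12\le\Phi'\le1$. For $N\ge1$, consider
\[
Z=N\rho+\big(8+t(1-t)\big)\sqrt{\cB}-\Phi(\xi).
\]
Suppose that $Z<0$ somewhere. At such points $N\rho+8\sqrt{\cB}<\xi$. By \eqref{prelim} they form a bounded set in the open slab, on which $K^{-1}\le N\rho<\xi<1$. At the minimum of $Z$ we have $LZ\ge0$. By Lemma \ref{L2} and \eqref{breg}, this gives
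\[
\Phi''g^{11}+2\sqrt{\cB}\,g^{tt}+\frac{2|d\cB|^2}{\cB^{3/2}}\le\frac C{\sqrt{\cB}} .
\]
We have discarded the cross term $(1-2t)(t-\frac12)/\sqrt{\cB}\le0$. Now $g^{11}g^{tt}\ge\rho^{1-n}$ by \eqref{minor}, and $g^{11}|d\cB|^2\ge\xi^2$. Multiplying the first term on the left by the second, and then by the third, we find
\[
\Phi''\cB^{3/2}\le C\rho^{n-1},\qquad\Phi''\xi^2\le C\sqrt{\cB}.
\]
Eliminate $\cB$ and use $\rho<\xi/N$. The result is
\[
(\xi\Phi'')^4\le CN^{1-n}\xi^{n-3}.
\]
The left side equals $8^{-4}\xi$ if $n\ge4$, and $(2\log K)^{-4}$ if $n=3$. This is impossible for the stated choice of $N$. Hence $Z\ge0$. The same argument applies to $-\xi$, and \eqref{main} is proved.

\subsection{Proof of Proposition \ref{P2}}
Constants may now depend on $t_1$, and $h,\rho,A_{11}$ denote the values at $X^*$. By Lemma \ref{L1}, on $E(X^*)$ we have $\cB\le Ch$, and the function $\rho$ is comparable to its value at $X^*$. The oscillation of $\xi$ on $E(X^*)$ is at least $c\sqrt{hA_{11}}$. So \eqref{main} gives
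\[
\sqrt{hA_{11}}\le C(N\rho+\sqrt h).
\]
Either $A_{11}\le C$, or $\sqrt{hA_{11}}\le CN\rho$. In the second case we use $h\ge cJ=cA_{11}\rho^{n-1}$ to obtain
\[
A_{11}\le CN\rho^{-\frac{n-3}2}\le CNK^{\frac{n-3}2}\le C\Theta .\qquad\text{Q.E.D.}
\]

\section{The estimate near the boundary}

\begin{proposition}\label{P3}
There are $t_1,C>0$, depending only on $n$, with the following property. Let $w$ be a periodic solution satisfying \eqref{W}, and let $M$ be the maximum over the slab of the largest eigenvalue of $A$. If $M$ is attained at a point with $\tau\le t_1$, then $M\le C$.
\end{proposition}

Let $q=d\xi-(\xi/t)\,dt$, $\sigma=dt/t$ and $P=|q|^2$. Since $d\xi=A_{1j}dy_j+v_{1t}dt$, we have
\begin{equation}\label{Pform}
P=A_{11}+\frac{(\xi-tv_{1t})^2}{t^2J}.
\end{equation}

\begin{lemma}\label{L3}
We have $LP+\frac43\la dP,\sigma\ra\ge\frac23|\sigma|^2P$.
\end{lemma}

\begin{proof}
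Compute at a point where $D^2w=I$, and let $T=D^3w$. By \eqref{diff} and direct differentiation,
\[
\p_\gamma g^{\alpha\beta}=-T_{\alpha\beta\gamma},\quad Lg^{\alpha\beta}=T_{\alpha\gamma\delta}T_{\beta\gamma\delta},\quad
\p_\gamma q_\alpha=-q_\gamma\sigma_\alpha,\quad Lq_\alpha=2\la q,\sigma\ra\sigma_\alpha .
\]
Put $W=T(q,\cdot,\cdot)+q\otimes\sigma+\sigma\otimes q$. Then
\begin{align*}
LP&=|T(q,\cdot,\cdot)|^2+4T(q,q,\sigma)+2P|\sigma|^2+4\la q,\sigma\ra^2=|W|^2+2\la q,\sigma\ra^2,\\
dP-P\sigma&=-T(q,q,\cdot)-2\la q,\sigma\ra q-P\sigma=-Wq-\la q,\sigma\ra q .
\end{align*}
The Cauchy-Schwarz inequality gives $|dP-P\sigma|^2\le\frac32P\,LP$. Expanding the left side proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We may assume that $M=A_{11}(X^0)$, with $0<t(X^0)\le t_1$. Translate $x$ so that $X_0(X^0)=(0,0)$.

Let $X$ be any point with $t\le t_0$. In the coordinates of Lemma \ref{L1}(a), centered at $X$, the set $E(X)$ is a ball of radius $\sqrt{c_0}$, and $h|\sigma|^2\approx1$. So Lemma \ref{L3} reads $a^{\alpha\beta}P_{\alpha\beta}+b^\alpha P_\alpha\ge cP$ on this ball, with bounded coefficients and uniform ellipticity. Compare $P$ with $(1-c'(c_0-|\cdot|^2))\max_{E(X)}P$, for $c'$ small. We obtain
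\[
\max_{E(X)}P\ge(1+c)P(X).
\]
Since $P(X^0)\ge M$, there are points $X^{k+1}\in E(X^k)$ with
\begin{equation}\label{growth}
P(X^k)\ge(1+c)^kM,\qquad t(X^k)\le C^kt_1,
\end{equation}
as long as $C^kt_1\le t_0$.

We now bound $P(X^k)$ from above. Let $\xi^k$ be the first coordinate of $X_0(X^k)$. At $X^k$, the number $\xi-tv_{1t}-\xi^k$ is the value of the covector $d\xi-v_{1t}dt$ on the vector $X^k-X_0(X^k)$. The covector has squared length $A_{11}\le M$, and the vector has squared length at most $Ch$ by Lemma \ref{L1}(b),(c). Since $t^2J\approx h$, \eqref{Pform} gives
\[
P(X^k)\le C_1M+C(\xi^k)^2/h(X^k),
\]
with $C_1$ independent of $k$. Next, $D_x^2w\ge I$ on $\{t=0\}$, and Lemma \ref{L1}(c) gives
\[
|X_0(X^{k+1})-X_0(X^k)|^2\le2\cB(X_0(X^k);X^{k+1})\le Ch(X^k).
\]
As $\xi^0=0$ and $h(X^{k+1})\approx h(X^k)$, it follows that $P(X^k)\le C_1M+C(n,k)$. Fix $k$ with $(1+c)^k\ge2C_1$, and then $t_1$ with $C^kt_1\le t_0$. Comparing with \eqref{growth} gives $M\le C$.
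\end{proof}

\section{Examples}

\subsection{Solutions on the whole slab}
By a \emph{limit solution} we mean a locally uniform limit on $\R^n\times[0,1]$ of smooth solutions of \eqref{V} with $D_y^2v>0$. Let $v$ be a limit solution. Let $\bar v$ be either a limit solution, or a $C^2$ function, convex in $y$, with $\bar v_{tt}+\det D_y^2\bar v\le0$. By the maximum principle for the approximating solutions, the maximum of $v-\bar v$ on any compact cylinder is attained on its boundary.

Let $\gamma=2n/(n-1)$. Call a convex function $\vp$ on $\R^n$ \emph{admissible} if its Hessian is bounded and $\gamma\vp-y\cdot D\vp\ge c'|y|^2-C'$ for some $c',C'>0$. All the data in \S6.3 and \S7 are admissible, uniformly in their parameters.

\begin{lemma}\label{L4}
Let $\vp$ be admissible, with $\delta I\le D^2\vp\le C_0I$ and $0\le\delta<C_0$. There is a unique limit solution $v=v[\vp]$ which equals $\vp$ for $t=0,1$ and for which $v-\vp$ is bounded. It is concave in $t$ and invariant under $t\mapsto1-t$, and $0\le v-\vp\le C_0^n/8$. Moreover:

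{\rm(a)} $D_y^2v\ge\delta I$. If $\delta>0$ and $K>C_0/\delta$, then $D_y^2v\le C_0M_n(K)I$.

{\rm(b)} If $\tilde\vp\le\vp+\delta'(1+|y|^2)$ with $\tilde\vp$ admissible and $\delta'\ge0$ small, then $v[\tilde\vp]\le v[\vp]+O(\delta')$ on bounded sets.

{\rm(c)} Let $R$ be the reflection in the boundary of a half-space $\mathcal H$, with $0\in\p\mathcal H$. If $\vp\circ R\le\vp$ on $\mathcal H$, then $v\circ R\le v$ on $\mathcal H\times[0,1]$.
\end{lemma}

\begin{proof}
Fix $q\in(\delta,C_0)$. Let $\chi_j$ be a cutoff function of $\log|y|/\log j$, equal to $1$ on $B_j$ and to $0$ outside $B_{j^2}$. Mollify $\vp$ at scale $1/j$, and form $\chi_j\vp+\frac q2(1-\chi_j)|y|^2$. The terms in its Hessian which contain derivatives of $\chi_j$ are $O(1/\log j)$. After adding $o(1)|y|^2$, we obtain a smooth, uniformly convex function which is a multiple of $|y|^2$ outside a ball. It therefore gives periodic data $\vp_j$ with a large period, such that
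\[
(\delta-o(1))I\le D^2\vp_j\le(C_0+o(1))I,\qquad\vp_j\to\vp\ \text{ locally uniformly.}
\]
The corresponding periodic solutions satisfy $0\le v_j-\vp_j\le\frac12(C_0+o(1))^nt(1-t)$. They are convex in $y$ and concave in $t$, so a subsequence converges. This gives existence and (a).

For $1<\mu\le2$, the function $v_\mu=\mu^\gamma v(y/\mu,t)$ is again a limit solution. By admissibility, its data satisfy $\vp_\mu-\vp\ge(\mu-1)(c''|y|^2-C'')$. In (b), take $\delta'>0$ and $\mu-1=2\delta'/c''$. Then $v[\tilde\vp]-v_\mu\to-\infty$ as $|y|\to\infty$, so $v[\tilde\vp]\le v_\mu+O(\delta')$ everywhere. This proves (b), and letting $\delta'\to0$ gives monotonicity and uniqueness. In particular $v\le v_\mu+O(\mu-1)$ everywhere. Using this on $\p\mathcal H$, we can compare $v\circ R$ with $v_\mu$ on $\mathcal H$ and let $\mu\to1$. This proves (c).
\end{proof}

\subsection{The threshold}

\begin{proposition}\label{P4}
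If $K>n/(n-2)$, then $M_n(K)>1$.
\end{proposition}

\begin{proof}
Choose $a$ with $1/K<a<(n-2)/n$, and put $b=1/(1-a)$. Write $y=(y_1,y')$. Let $\zeta$ be smooth and convex, with $\zeta=0$ on $B_1$ and $D^2\zeta=2I$ outside $B_2$. Let $\chi$ be a cutoff function, equal to $1$ on $B_2$ and supported in $B_3$. Set
\[
\vp=\frac{|y|^2}2-\frac{|y'|^2}{2(b+\sigma y_1\chi)}-\beta\zeta,\qquad0<\sigma\ll\beta\ll1 .
\]
The function $|y'|^2/(b+\sigma y_1)$ is convex on $B_2$, and $\beta\zeta$ absorbs the cutoff error outside $B_2$. Hence $K^{-1}I\le D^2\vp\le I$. Outside $B_3$ the Hessian is constant and strictly between these bounds. The logarithmic cutoff of Lemma \ref{L4} therefore makes the data periodic, without changing the bounds or the values on $B_3$.

On the $y_1$-axis near $0$ we have $\vp=y_1^2/2$, and $f=\det D^2\vp$ equals $(1-(b+\sigma y_1)^{-1})^{n-1}$. Thus
\[
f_{11}(0)=(n-1)\sigma^2a^{n-3}b^{-3}(n-2-na)>0 .
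\]
Solve $v_{tt}+\e\det D^2_yv=0$ with data $\vp$ at $t=0,1$. This is a rescaling of \eqref{V}. For small $\e$, the functions $\vp+\frac\e2t(1-t)f\pm C'\e^2t(1-t)$ are upper and lower barriers, where $C'$ depends on $\vp$. Fix a small $s>0$. The second difference of $v(\cdot,\frac12)$ at $0$ with step $se_1$ is
\[
s^2+\frac\e8\big(f(se_1)+f(-se_1)-2f(0)\big)+O(\e^2).
\]
This exceeds $s^2$ for small $\e$. Hence $v_{11}>1$ somewhere.
\end{proof}

\subsection{Radial examples}
For $\theta>0$ and small $\delta\ge0$, let
\[
\vp=\frac\delta2|y|^2+\frac\theta2(|y|-1)_+^2,\qquad v=v[\vp],\qquad z(r)=v(re_1,\tfrac12)-\frac\delta2r^2 .
\]
The solution $v$ is radial. By Lemma \ref{L4}(a), $z$ is nondecreasing. We have $0\le z\le(\delta+\theta)^n/8$ on $[0,1]$. Also $\vp\ge\theta(\frac14|y|^2-\frac12)$, so
\[
v\ge\theta\big(\tfrac14|y|^2-\tfrac12\big)+\tfrac12(\theta/2)^nt(1-t).
\]
Since $v$ is continuous in $\theta$, we conclude the following. Given $H_0>0$, for every sufficiently small $\delta\ge0$ we can arrange that
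\begin{equation}\label{tune}
z(\tfrac12)=H_0,
\end{equation}
with $\theta$ in a compact subset of $(0,\infty)$ depending only on $n$ and $H_0$.

\begin{proposition}\label{P5}
If $n\ge4$, then $M_n(K)\ge cK^{(n-3)/2}$.
\end{proposition}

\begin{proof}
Let $\alpha=\frac{n+1}{n-1}$, $\frac14\le r\le\frac12$, $0<s\le\frac14$, and $H=c_1s^\alpha$ with $c_1$ small. We claim that
\begin{equation}\label{core}
z(r+s)\le H\quad\Longrightarrow\quad z(r)\le C\big(\delta^n+\delta^{2n-2}s^{-4}H\big).
\end{equation}
On $B_{r+s}$, put $\omega=(|y|-r)_+/s\in[0,1]$ and
\[
\bar v=\tfrac\delta2|y|^2+\big(1+t(1-t)\big)H\omega^4+\tfrac12Qt(1-t).
\]
Then $\bar v_{tt}=-2H\omega^4-Q$, while
\begin{align*}
\det D_y^2\bar v&\le C\Big(\delta+\frac{H\omega^2}{s^2}\Big)\Big(\delta+\frac{H\omega^3}s\Big)^{n-1}\\
&\le C\Big(\delta^n+\frac{\delta^{n-1}H\omega^2}{s^2}+c_1^{n-1}H\omega^4\Big)
\le2H\omega^4+C\big(\delta^n+\delta^{2n-2}s^{-4}H\big).
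\end{align*}
If $Q$ is the last term, then $\bar v$ is a supersolution. It dominates $v$ on the boundary of $B_{r+s}\times[0,1]$, and \eqref{core} follows.

Arrange \eqref{tune} with $H_0=c_14^{-\alpha}$. Then \eqref{core} with $r=s=\frac14$ gives $z(\frac14)\le C\delta^n$. Next take $s=N\delta^{(n-1)/2}$, so that $H=c_1N^\alpha\delta^{(n+1)/2}$. If $N$ is a large constant and $\delta>0$ is small, the right side of \eqref{core} is less than $H/4$, and $z(\frac14)<H/4<z(\frac12)$. Choose $r$ with $z(r)=H/4$. By \eqref{core}, $z(r+s)>H$. Since $z(r-s)\ge0$,
\[
\frac{z(r+s)+z(r-s)-2z(r)}{s^2}\ge\frac H{2s^2}=c\,\delta^{-\frac{n-3}2}.
\]
By Lemma \ref{L4}(a), $M_n(C/\delta)\ge c\delta^{-(n-3)/2}$ for all small $\delta$. For bounded $K$ we use $M_n\ge1$.
\end{proof}

\section{The case $n=3$}

\begin{proposition}\label{P6}
We have $M_3(K)\ge c\log K$.
\end{proposition}

We construct a limit solution whose zero set just touches a plane beyond which the data are positive. The plane flattens the level sets a little at every scale, and this forces the second differences to grow.

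When $n=3$, equation \eqref{V} is invariant under $v\mapsto v(Fy+y_0,t)/|\det F|$, for invertible matrices $F$. We use this together with the following lemma.

\begin{lemma}\label{L5}
There is $c_2>0$ such that every limit solution with $v\le c_2$ on $B_1\times[0,1]$ and $v\le y_1^2/2$ on $B_1\times\{0,1\}$ satisfies $v(0,t)\le0$.
\end{lemma}

\begin{proof}
For $\bar v=(1+t(1-t))(\frac12y_1^2+c_2|y|^4)$ we have $\bar v_{tt}\le-2c_2|y|^4$, and $\det D^2_y\bar v\le Cc_2^2|y|^4$ on $B_1$. So $\bar v$ is an upper barrier if $c_2$ is small.
\end{proof}

\subsection{The solution}
Choose $\theta$ by \eqref{tune}, with $\delta=0$ and $H_0=c_2/128$. For $\frac14\le s\le\frac12$, set
\[
\zeta=\frac\theta2(|y|-1)_+^2,\qquad\vp_s=\zeta+\frac\eta2(y_1-s)_+^2,\qquad v_s=v[\vp_s]\ge0 .
\]
Here $\eta\le\frac18$ is a small absolute constant, to be fixed below. By Lemma \ref{L4}(b), we may assume that $v_s\le c_2/64$ on $B_{1/2}$. Lemma \ref{L5}, applied on $B_{1/4}(e_1/4)$, gives $v_{1/4}(e_1/4,\cdot)=0$. On the other hand $v_{1/2}(e_1/2,\frac12)\ge H_0$. From now on, $s\in[\frac14,\frac12)$ is the \emph{largest} parameter with $v_s(se_1,\cdot)=0$. We write $v=v_s$ and $\vp=\vp_s$.

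On bounded sets, $v$ is within $O(\delta)$ of $v[\vp+\frac\delta2|y|^2]$. The Hessian of the latter is $O(|\log\delta|^2)$, by Propositions \ref{P2} and \ref{P3} and Lemma \ref{L4}(a). Taking $\delta=|e|^2$, we see that the second differences of $v$ with step $e$ are $o(|e|)$. Hence $x=D_yv$ exists and is continuous on the closed slab. At points where $v=\vp$, which include all points with $t=0,1$, we have $x=D\vp$. Define
\[
w(x,t)=\sup_y\big(x\cdot(y-se_1)-v(y,t)\big)\ge0 .
\]
This is a locally uniform limit of smooth solutions of $\det D^2w=1$. If $v(y,t)>\vp(y)$, then the corresponding point $(x,t)$ lies in a sublevel set of $w-x\cdot(y-se_1)$ which is compact in the open slab. By (S2), $v$ and $w$ are smooth near such points.

Write $\xi=x_1$, $r=|y'|$ and $p=|x'|$. The solution is invariant under rotations of $y'$, so $rx'=py'$. By Lemma \ref{L4}(c), $v$ is a nondecreasing function of $y_1$ on each sphere centered at $0$. Therefore
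\begin{equation}\label{rot}
y_1p\le r\xi,\qquad\xi\ge0\ \text{ if }y_1\ge0,\qquad v=0\ \text{ on }B_s\times[0,1].
\end{equation}
For $a>0$, let $\Omega_a$ be the set of $(y,t)$ at which $w<a\xi$. It is bounded, since $v$ and $w$ grow quadratically, and $\xi>0$ on it. For small $a$ we claim that
\begin{align}
p&\le8r\xi&&\text{on }\Omega_a,\label{start}\\
p&\le4ar\xi&&\text{on }\overline\Omega_a\cap\{v=\vp\}.\label{contact}
\end{align}

Since $v=0$ on $B_s$, we have $w\ge s|x|-s\xi$. On $\Omega_a$ this gives $p^2\le Ca\xi^2$, and also $x\cdot y=w+s\xi+v\ge\xi/4$. If $y_1\ge\frac18$, then \eqref{start} follows from \eqref{rot}. Otherwise $pr\ge\xi/8$, and so $p\le8p^2r/\xi\le Car\xi$. This proves \eqref{start}.

At a point of $\overline\Omega_a$ where $v=\vp$, we have $x=D\vp$. Since $y\cdot D\zeta-\zeta\ge|D\zeta|$ and $s<\frac12$,
\[
\tfrac\eta2(y_1-s)_+^2+\tfrac12|D\zeta|\le w\le a\xi\le a\eta(y_1-s)_++a|D\zeta| .
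\]
If $p>0$, then $D\zeta\ne0$. It follows that $|y|>1$ and $0<y_1-s<2a$, and hence $r\ge\frac12$. Then $p\le|D\zeta|\le2a\xi\le4ar\xi$, which is \eqref{contact}.

\subsection{Improvement at one scale}

\begin{lemma}\label{L6}
If $\eta$ is a sufficiently small absolute constant, the following holds for all sufficiently small $a$. Suppose that $\sqrt a\le\kappa\le8$ and $p\le\kappa r\xi$ on $\Omega_{5a}$. Then
\[
v\big((s+6a)e_1,\tfrac12\big)\ge\frac{ca^2}\kappa,\qquad\text{and}\qquad p\le\kappa(1-c\eta\kappa)\,r\xi\ \text{ on }\Omega_{a/4}.
\]
\end{lemma}

\begin{proof}
Substitute $y=se_1+(a\tilde y_1,\sqrt{a/\kappa}\,\tilde y')$ and $\tilde v=\kappa v/a^2$, and drop the tildes. Put $\mu=\eta\kappa\le1$. On the image of the original unit ball, the data are now $\vp=\frac\mu2(y_1)_+^2$. On the image of the half of that ball where $y_1\ge0$, we have $\xi\ge0$. The latter image contains any fixed ball when $a$ is small. Moreover $v(0,t)=0$, $w=x\cdot y-v$, and
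\begin{equation}\label{hyp}
p\le r\xi\ \text{ on }\Omega_5,\qquad p\le\tfrac12r\xi\ \text{ on }\overline\Omega_1\cap\{v=\vp\}.
\end{equation}
Let $H=v(6e_1,\frac12)=\max_tv(6e_1,t)$.

\smallskip
\emph{Step 1: elementary bounds.} For fixed $\xi$ and $t$, the function $w$ is convex and radial in $x'$. On $\Omega_5$ its radial derivative is $r\ge p/\xi$. Also $w\ge6\xi-H$. Hence
\begin{equation}\label{elem}
p^2\le2\xi w,\qquad\xi\le H,\qquad|x|\le CH\qquad\text{on }\Omega_5 .
\end{equation}
Let $Q=\{1\le y_1\le4,\ r\le1\}\times[0,1]$. We claim that
\begin{equation}\label{box}
w-5\xi\le-v<0\quad\text{on }Q .
\end{equation}
Indeed $v\ge\mu/2$ on $Q$, and $w-5\xi=(y_1-5)\xi+pr-v$. This gives \eqref{box} when $r=0$. By \eqref{hyp}, it gives \eqref{box} also at every point of $Q\cap\overline\Omega_5$. The claim follows by continuity in $r$.

Thus $v\le x\cdot y\le CH$ on $Q$. Since $\xi\ge0$, we have $v\le CH$ on $B_1(e_1)\times[0,1]$ as well. The solution with parameter $s+a$ lies below $v$, and its rescaled data on $B_1(e_1)$ are $\frac\mu2(y_1-1)_+^2$. If $H$ were small, Lemma \ref{L5} would show that it vanishes at $e_1$, contrary to the maximality of $s$. So $H\ge c$, which is the first assertion.

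\smallskip
\emph{Step 2: there is an absolute constant $H_1$ such that, if $H\ge H_1$, then $p^2\le\xi^2/15$ on $\Omega_1$.} At $t=\frac12$ we have $v-\vp=\frac12(b_0+b_1)$ for the approximating solutions. Apply Lemma \ref{L1} to them and pass to the limit. At $(6e_1,\frac12)$ we get $J\approx H$, and
\[
(v-\vp)(6e_1+e,\tfrac12)\approx H\qquad\text{whenever }A(e,e)\le cJ .
\]
By symmetry $A={\rm diag}(a_1,a_2,a_2)$ at this point. Since $v-\vp$ vanishes at $y=0$, we must have $36a_1>cJ=ca_1a_2^2$. Thus $a_2\le C$, and $v-\vp\le CH$ on the disc $\{y_1=6,\ r\le R\}$, where $R=c\sqrt H$.

In the original variables, this disc has radius $c\,(v((s+6a)e_1,\frac12)/a)^{1/2}$. This tends to $0$ with $a$, because $v$ and $D_yv$ vanish at $se_1$. So for fixed $N$ and small $a$, we have $\vp=\frac\mu2(y_1)_+^2$ and $\xi\ge0$ on the cylinder $\{-2N\le y_1\le6,\ r\le R\}$. Hence $v\le CH$ there.

Apply Lemma \ref{L5} on the ellipsoid with semi-axes $N,R/2,R/2$ and center $\bar y=(-N,\bar y')$, where $|\bar y'|=R/2$. The data vanish on it, and the rescaled solution is at most $CH/(NR^2)\le c_2$ if $N$ is a large constant. So $v(\bar y,t)=0$ for all such $\bar y$, which implies $w\ge-N\xi+Rp/2$. On $\Omega_1$ we get $p\le2(N+1)\xi/R$, and Step 2 follows.

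\smallskip
\emph{Step 3: if $H<H_1$, then $p\le(1-c\mu)r\xi$ at every point $X\in\overline\Omega_1$ with $\xi\ge\frac1{18}$.} Let $U=y_2\xi-x_2$. Then $LU=0$ where $v>\vp$, and $U\ge0$ on $\Omega_5\cap\{y_2\ge0\}$. If $y_1\ge2$ and $t\le\frac12$, then
\begin{equation}\label{pos}
v(y,t)\ge2t\,v(y_1e_1,\tfrac12)\ge2t\big(y_1\xi(X)-w(X)\big)\ge t/9 .
\end{equation}
For small $\eta$, it follows by concavity in $t$ that $v>\vp$ on $Q\cap\{y_1\ge2,\ 0<t<1\}$.

Fix a smooth function $\chi\ge0$ with integral $1$, supported in $\{2<y_1<3,\ y_2>\frac12,\ r<1\}$. Set
\[
m(t)=\int\min(U,\mu)\,\chi\,dy\ge0 .
\]
For $t=0$ we have $U=\mu y_1y_2\ge\mu$ on the support of $\chi$, so $m(0)=\mu$. The function $\min(U,\mu)$ is a supersolution of $\p_t^2+\p_i(V^{ij}\p_j)$. Hence, in the sense of distributions,
\[
m''\le-\int\min(U,\mu)V^{ij}\chi_{ij}\,dy\le C\mu\int_{{\rm supp}\,\chi}\det(I+A)\,dy\le C\mu .
\]
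The last integral is the volume of an image under $y\mapsto y+x$, which is bounded by \eqref{elem} and \eqref{box}. Therefore $m(t)\ge\frac12(m(0)+m(2t))-C\mu t^2$, and $m(t_2)\ge\mu/4$ for an absolute constant $t_2\in(0,\frac14]$. We obtain a point $X'$ with
\[
U(X')\ge\mu/4,\qquad y_2(X')>\tfrac12,\qquad(w-5\xi)(X')\le-t_2/9,
\]
where the last inequality comes from \eqref{box} and \eqref{pos}. Also $(w-5\xi)(X)\le-\frac29$.

Now fix $\eta$ so small that $13\mu\le t_2/18$ for all $\kappa\le8$. For $t=0,1$ we have $w-5\xi\ge-\vp(5e_1)>-13\mu$. So the convex set $S=\{(x,t):w-5\xi<-13\mu\}$ has closure in the open slab, and its diameter is bounded by \eqref{elem}. By (S2), $w$ has uniform estimates on the convex set $S'=\{w-5\xi<-13\mu-t_2/36\}$. The points $X,X'$ are at distance at least $c$ from $\p S'$, and $x_2(X')\ge c$.

The set $S'$ is symmetric in $x_2$. On it, $U$ solves a uniformly elliptic equation with Lipschitz coefficients, is nonnegative for $x_2\ge0$, and vanishes for $x_2=0$. Rotate $X$ so that $x_2=p$ and $y_2=r$. The Harnack inequality and the Hopf barrier give $r\xi-p=U(X)\ge c\mu p$. This proves Step 3.

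\smallskip
\emph{Step 4: propagation to $\Omega_{1/4}$.} Set
\[
\Phi=p^2/\xi\quad\text{if }H\ge H_1,\qquad\Phi=\big(1+(t-\tfrac12)^2\big)\xi^2\quad\text{if }H<H_1 .
\]
In both cases $\Phi$ is convex in $(x,t)$ for $\xi>0$. By \eqref{elem} it extends continuously to $\overline\Omega_1$, with value $0$ where $\xi=0$. Let $\vartheta=c\mu\le\frac1{16}$, with $c$ no larger than in Step 3. By Steps 2 and 3,
\begin{equation}\label{outer}
p\le(1-\vartheta)r\xi\qquad\text{on }\overline\Omega_1\cap\{14\Phi\ge\xi\}.
\end{equation}
On the closure of $\mathcal O=\Omega_1\cap\{14\Phi<\xi\}$, put
\[
\psi=\tfrac12\xi-w+7\Phi\le\xi,\qquad Z=y_2(\xi-\vartheta\psi)-x_2 .
\]
We claim that $Z\ge0$ for $y_2\ge0$. This holds where $w=\xi$, because $\psi\le0$ there. It holds where $14\Phi=\xi$ by \eqref{outer}, and where $v=\vp$ by \eqref{hyp}. Also $Z=0$ where $y_2=0$. So a negative minimum would be attained at an interior point where the solution is smooth. By rotational symmetry, $y_2=r$ and $y_3=0$ at this point, and
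\[
\tfrac{15}{16}r\xi\le r(\xi-\vartheta\psi)<p\le r\xi .
\]
There $w_{33}=r/p$, and the mixed derivatives $w_{3\alpha}$ vanish. We have
\[
L(y_2\xi)=0,\qquad L(y_2w)=6y_2,\qquad L(y_2\Phi)=y_2L\Phi+2\Phi_{x_2}\ge y_2L\Phi .
\]
Therefore $LZ\le-\vartheta r(7L\Phi-6)$. We reach a contradiction once we show that $L\Phi\ge1$.

In the first case, $L\Phi\ge\Phi_{33}/w_{33}=2p/(r\xi)\ge1$. In the second case, the equation $\p Z/\p x_2=0$ reads $w_{22}(\xi-\vartheta\psi)=1-\vartheta r^2$. By \eqref{elem}, $r^2\le4p^2/\xi^2\le8$, and so $w_{22}\ge1/(2\xi)$. By \eqref{minor},
\[
g^{11}g^{tt}-(g^{1t})^2=w_{22}w_{33}\ge\frac1{2\xi^2}.
\]
The Hessian of $\Phi$ in $(\xi,t)$ has determinant $4\xi^2(1-3(t-\frac12)^2)\ge\xi^2$. The arithmetic-geometric mean inequality gives $L\Phi\ge\sqrt2$. The claim is proved.

On $\mathcal O\cap\Omega_{1/4}$ we have $\psi\ge\xi/4$. Together with \eqref{outer}, this gives $p\le(1-\vartheta/4)r\xi$ on all of $\Omega_{1/4}$, which is the second assertion.
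\end{proof}

\subsection{Proof of Proposition \ref{P6}}
Let $a_j=20^{-j}a_0$ and $1/\kappa_j=\frac18+c\eta j$, with $c$ as in Lemma \ref{L6}. If $a_0$ is small, then $\sqrt{a_j}\le\kappa_j$ for all $j$. Since $\kappa_j(1-c\eta\kappa_j)\le\kappa_{j+1}$, it follows from \eqref{start} and Lemma \ref{L6} by induction that $p\le\kappa_jr\xi$ on $\Omega_{5a_j}$. Therefore
\[
v\big((s+6a_j)e_1,\tfrac12\big)\ge cj\,a_j^2,\qquad v(se_1,\tfrac12)=v\big((s-6a_j)e_1,\tfrac12\big)=0 .
\]
Take $\delta=a_j^2$. By Lemma \ref{L4}(b), the corresponding second difference of $v[\vp+\frac\delta2|y|^2]$ is at least $(cj-C)a_j^2$. Lemma \ref{L4}(a) now gives $M_3(Ca_j^{-2})\ge cj-C$ for all large $j$. Since $M_3$ is nondecreasing and at least $1$, the proposition follows. \hfill Q.E.D.

\section{Proof of the main theorems}

For $n\le2$, Theorem \ref{T1} is the theorem of Guan and Phong \cite{GP1}. For $n\ge3$, it is the combination of Propositions \ref{P1} and \ref{P4}.

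For the upper bounds in Theorems \ref{T2} and \ref{T3}, take $t_1$ from Proposition \ref{P3}. The largest eigenvalue of $A$ attains its maximum, by periodicity. If it does so at a point with $\tau\le t_1$, the maximum is at most $C$ by Proposition \ref{P3}. Otherwise it is at most $C\Theta$ by Proposition \ref{P2}. The lower bounds are Propositions \ref{P5} and \ref{P6}.

Finally, when the periodic data in Lemma \ref{L4} are rescaled to the form \eqref{data}, their lower bound is at least $q/C_0-o(1)$. Here $q$ is any number in $(\delta,C_0)$. Taking $q>\lambda C_0$ and letting $\delta\to0$ in the examples, we see that for $n\ge3$ and any fixed $\lambda\in(0,1)$, no positive lower bound for $D_x^2u+I_n$ can depend on $\lambda$ alone.

\begin{thebibliography}{99}

\bibitem{BG} Bian, B. and P. Guan, ``A microscopic convexity principle for nonlinear partial differential equations'', Invent. Math. 177 (2009) 307--335.

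\bibitem{Ca} Caffarelli, L., ``A note on the degeneracy of convex solutions to Monge Amp\`ere equation'', Comm. Partial Differential Equations 18 (1993) 1213--1217.

\bibitem{CF} Caffarelli, L. and A. Friedman, ``Convexity of solutions of semilinear elliptic equations'', Duke Math. J. 52 (1985) 431--456.

\bibitem{CNS} Caffarelli, L., L. Nirenberg, and J. Spruck, ``The Dirichlet problem for nonlinear second-order elliptic equations I. Monge-Amp\`ere equation'', Comm. Pure Appl. Math. 37 (1984) 369--402.

\bibitem{F} Figalli, A., \emph{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem{Gb} Guan, B., ``The Dirichlet problem for Hessian equations on Riemannian manifolds'', Calc. Var. Partial Differential Equations 8 (1999) 45--69.

\bibitem{Gd} Guan, D., ``On modified Mabuchi functional and Mabuchi moduli space of K\"ahler metrics on toric bundles'', Math. Res. Lett. 6 (1999) 547--555.

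\bibitem{GP1} Guan, P. and D.H. Phong, ``A maximum rank problem for degenerate elliptic fully nonlinear equations'', arXiv:1009.3975.

\bibitem{GP2} Guan, P. and D.H. Phong, ``Partial Legendre transforms of non-linear equations'', arXiv:1010.2111.

\bibitem{Gu} Guti\'errez, C.E., \emph{The Monge-Amp\`ere equation}, Birkh\"auser, 2001.

\bibitem{H} Hu, J., ``A metric lower bound estimate for geodesics in the space of K\"ahler potentials'', arXiv:2208.13651.

\bibitem{JTX} Jin, T., X. Tu, and J. Xiong, ``Regularity and classification of the free boundary for a Monge-Amp\`ere obstacle problem'', arXiv:2504.21253.

\bibitem{S1} Savin, O., ``The obstacle problem for Monge Ampere equation'', Calc. Var. Partial Differential Equations 22 (2005) 303--320.

\bibitem{S2} Savin, O., ``Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Ampere equation'', arXiv:1101.5436.

\bibitem{XY} Xiao, X. and Q. Yao, ``Spatial degeneracy along weak geodesics in the space of K\"ahler potentials'', arXiv:2611.00744.

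\end{thebibliography}

\end{document}
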